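\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\usepackage{cite}
\usepackage[title]{appendix}
\numberwithin{equation}{section}
\newcommand{\hL}{\hat{\mathcal L}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}

\begin{document}
\title{Exact cubic roots of wave operators\\ in Duffin-Kemmer-Petiau theory. Massive case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The problem of extracting a cubic root of a wave operator in the Duffin-Kemmer-Petiau (DKP) formalism, treated by Markov, Markova and Bondarenko [Phys. Rev. D {\bf 92} (2015) 105017] by means of a singular limit, is solved exactly. It is shown that their limiting equation has no nonzero solutions, and that every covariant ten-component construction of the same type has this defect. The third order operator built from the true DKP matrices is proved to have a first order cubic root if and only if the number of copies of the DKP representation is divisible by three. For a single copy we find a $10\times10$ first order operator, free of any deformation parameter, whose cube is of the second order and whose solutions are exactly those of the DKP equation in an arbitrary external gauge field. In the free case the cube is the Proca operator on the vector components and the Klein-Gordon-Fock operator on the tensor ones, and the root is unique up to natural equivalences. Causality of the cubed equation and completeness of the back-transformation are established. The divisibility criterion is extended to roots of any degree in any Bhabha representation, and for every spin $s$ an exact root of degree $2s+1$ is constructed on the highest spin sector of a single multiplet.
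\end{abstract}

\newpage

\section{Introduction}

In the paper by Markov, Markova and Bondarenko \cite{mmb1} the following question was raised. The Dirac operator multiplied by $i\gamma_5$ is a square root of the Klein-Gordon-Fock operator, and this fact underlies the proper-time representation of the electron propagator \cite{fg}. What is the corresponding statement for a massive vector particle in the Duffin-Kemmer-Petiau (DKP) theory \cite{kemmer}? We write the DKP operator as
\begin{equation}
L=\Pi-mI,\qquad \Pi\equiv i\beta_\mu D^\mu,\qquad [D^\mu,D^\nu]=ieF^{\mu\nu},
\label{1.L}
\end{equation}
where $m>0$, $g_{\mu\nu}={\rm diag}(1,-1,-1,-1)$, and the $10\times10$ matrices $\beta_\mu$ obey
\begin{equation}
\beta_\mu\beta_\nu\beta_\lambda+\beta_\lambda\beta_\nu\beta_\mu=g_{\mu\nu}\beta_\lambda+g_{\lambda\nu}\beta_\mu .
\label{1.dkp}
\end{equation}
Since this algebra is trilinear, one expects a cubic root in place of a square one. With $q={\rm e}^{2\pi i/3}$ consider the product
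\begin{equation}
(\Pi-qm)(\Pi-q^2m)(\Pi-m)=\Pi^3-m^3I .
\label{1.third}
\end{equation}
In the free case it equals $-i\,\Box\,\beta_\mu\partial^\mu-m^3I$, the third order wave operator of Nowakowski \cite{now}. The problem stated in \cite{mmb1} was to represent this operator as the cube of a first order one.

The answer obtained there is the limiting relation
\begin{equation}
\lim_{z\to q}\Bigl[A\Bigl(\frac{i}{\varepsilon^{1/3}(z)}\,\eta_\mu(z)\,\partial^\mu-mI\Bigr)\Bigr]^3
=-\frac{i}{m}\,\Box\,\eta_\mu(q)\,\partial^\mu-m^2I ,
\label{1.lim}
\end{equation}
together with its extension to an external electromagnetic field. Here $\varepsilon(z)=1+z+z^2$,
\begin{gather}
\eta_\mu(z)=\Bigl(1+\frac z2\Bigr)\beta_\mu+\frac{i\sqrt3}{2}\,z\,[\omega,\beta_\mu],\qquad
\omega=\frac i4\,\epsilon^{\mu\nu\lambda\sigma}\beta_\mu\beta_\nu\beta_\lambda\beta_\sigma ,
\label{1.eta}\\
A=m^{-1/3}Q,\qquad Q\equiv q^{\,\omega}=I+\frac{i\sqrt3}{2}\,\omega-\frac32\,\omega^2 .
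\label{1.A}
\end{gather}
The operator in square brackets in (\ref{1.lim}) has no limit, and the right-hand side contains $\eta_\mu(q)$ in place of $\beta_\mu$. The same scheme was later applied to the fourth order operator of the Bhabha-Madhavarao spin-$\frac32$ theory \cite{mmb2}, and (\ref{1.lim}) was taken as the basis of a path integral in \cite{mmb3}. As far as we know, the singular limit has not been removed in any subsequent work.

Exact roots of higher degree are known outside the DKP theory. The standard device, which goes back to the linearization of forms by generalized Clifford algebras \cite{mn}, is to enlarge the representation by ``clock'' and ``shift'' matrices. It is used, for example, in the $Z_3$-graded Dirac equations of Kerner and Lukierski \cite{kerner}. The work closest to ours is that of Plyushchay and Rausch de Traubenberg \cite{prt} on cubic roots of the Klein-Gordon-Fock operator. The size of such a root is a multiple of three. Their covariant four-dimensional example has twelve components and describes two Dirac fields, not a vector particle.

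The aim of the present paper is to give an exact solution of the problem. It has two parts. The first concerns the operator (\ref{1.third}) itself. We show that on $n$ copies of the DKP representation it has a first order cubic root if and only if $n$ is divisible by three, and that singular limits of covariant operators do not weaken this condition. The second and main part concerns the original ten components. We show that the operator
\begin{equation}
\hL=A\Bigl(I-\frac{1}{\sqrt3\,m}\,\beta_\mu\,\omega\,D^\mu\Bigr)\bigl(i\beta_\nu D^\nu-mI\bigr)
\label{1.main}
\end{equation}
is, in spite of its appearance, of the first order. In any gauge field it has the same solutions as $L$, and its cube is of the \emph{second} order. In the free case
\begin{equation}
\hL^3=-\,\omega^2\,(\Box+m^2)-(I-\omega^2)\bigl(\beta_\mu\beta_\nu\partial^\mu\partial^\nu+m^2\bigr).
\label{1.free}
\end{equation}
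The matrix $A$ is that of \cite{mmb1}, and no limit is taken.

The plan of the paper is the following. In Section 2 we examine the right-hand side of (\ref{1.lim}). Section 3 contains the criterion for the existence of a cubic root of (\ref{1.third}). In Section 4 the relation (\ref{1.free}) is derived in a way that also proves its uniqueness. External fields are included in Section 5, and the solutions of the cubed equation are studied in Section 6. Section 7 deals with higher spins, and Section 8 with what remains open. Appendix A collects the facts on the $\omega$-$\beta_\mu$ algebra. Appendices B, C and D contain a lemma on limits of powers, the calculation of the cube in an external field, and the evaluation of a determinant.

\section{Structure of the limiting third order operator}

The matrix $\omega$ has the eigenvalues $1,0,-1$, with the projectors
\[
P_\pm=\tfrac12(\omega^2\pm\omega),\qquad P_0=I-\omega^2 .
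\]
Here $P_0$ selects the vector components of the wave function, and $P_\pm$ select the self-dual and anti-self-dual tensor components. By (\ref{A.1}) the matrices $\beta_\mu$ interchange vectors and tensors. Therefore
\begin{equation}
\beta_\mu=\beta^+_\mu+\beta^-_\mu,\qquad \beta^\pm_\mu=\tfrac12\bigl(\beta_\mu\pm[\omega,\beta_\mu]\bigr),
\label{2.pm}
\end{equation}
where $\beta^\pm_\mu$ changes the eigenvalue of $\omega$ by $\pm1$. The definition (\ref{1.eta}) becomes
\begin{equation}
\eta_\mu(z)=(1-q^2z)\,\beta^+_\mu+(1-qz)\,\beta^-_\mu .
\label{2.eta}
\end{equation}
In particular $\eta_\mu(q)=(1-q^2)\beta^-_\mu$ is a pure lowering operator.

It follows that the right-hand side of (\ref{1.lim}) has the form $Z-m^2I$, where $Z$ lowers $\omega$ by one unit. The same is true of the interacting expression in Section 6 of \cite{mmb1}. Each of its terms other than $-m^2I$ contains exactly one factor $\eta_\mu(q)$, and the only other matrices present are $S_{\mu\nu}=i[\beta_\mu,\beta_\nu]$, which commute with $\omega$. As $\omega$ takes three values, $Z^3=0$, and
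\begin{equation}
(Z-m^2I)^{-1}=-\frac1{m^2}\Bigl(I+\frac{Z}{m^2}+\frac{Z^2}{m^4}\Bigr)
\label{2.inv}
\end{equation}
is a differential operator. Thus \emph{the limiting third order equation of \cite{mmb1} has only the zero solution, with or without an external field.} The nilpotency of $\eta_\mu(q)\partial^\mu$ was noticed in \cite{mmb1}, but this consequence was not drawn.

The origin of the defect is seen from (\ref{2.eta}). The product of the two coefficients there is $\varepsilon(z)$, so that
\[
\eta_\mu(z)=\varepsilon^{1/2}\,t^{\,\omega}\beta_\mu\,t^{-\omega},\qquad t=\varepsilon^{-1/2}(1-q^2z).
\]
Hence the first order equation defined by the bracket in (\ref{1.lim}) is equivalent to the DKP equation with the mass $m\,\varepsilon^{-1/6}(z)$, which becomes infinite as $z\to q$.

\section{Cubic root of the third order wave operator}

We return to the operator (\ref{1.third}) with the true DKP matrices and let it act on $n$ copies of the ten-row representation, $\beta_\mu\to\beta_\mu\otimes I_n$.

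For $n=3$ the standard device \cite{mn,kerner} gives a root. If $ba=qab$ and $q$ is a primitive $N$th root of unity, then by the $q$-binomial formula
\begin{equation}
(a+b)^N=a^N+b^N .
\label{3.bin}
\end{equation}
Define $3\times3$ matrices by $Ue_k=e_{k+1}$ and $Ve_k=q^ke_k$, with $k$ taken modulo 3. Then $VU=qUV$, and in any external field
\begin{equation}
(\Pi\otimes U-mI\otimes V)^3=(\Pi^3-m^3I)\otimes I_3 .
\label{3.root}
\end{equation}
Direct sums give a root for every $n$ divisible by three.

Let us prove that no other $n$ is possible. It suffices to consider the free case, and we pass to the momentum representation, $i\partial^\mu\to p^\mu$. Suppose that
\begin{equation}
(\Gamma\cdot p-\cM)^3=(\beta\cdot p)^3-m^3I=p^2\,\beta\cdot p-m^3I
\label{3.eq}
\end{equation}
with arbitrary constant matrices $\Gamma_\mu$ and $\cM$. Lorentz covariance is not assumed. An operator commutes with its cube, so $\Gamma\cdot p-\cM$ commutes with $\beta\cdot p$. Comparing powers of $p$, we find
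\[
[\cM,\beta_\mu]=0,\qquad [\Gamma_0,\beta_0]=0 .
\]
By Schur's lemma $\cM=I\otimes\cM'$. Both $\cM$ and $\Gamma_0$ preserve the eigenspace $\beta_0=1$, which is $\mathbb C^3\otimes\mathbb C^n$. On it the multiplicity of each eigenvalue of $\cM$ is divisible by three.

Now put $p=(E,{\bf 0})$. On this eigenspace (\ref{3.eq}) reads $(E\Gamma_0-\cM)^3=E^3-m^3$. The polynomial $\lambda^3+m^3-E^3$ is irreducible, and therefore on this eigenspace
\[
\det(\lambda-E\Gamma_0+\cM)=(\lambda^3+m^3-E^3)^n .
\]
Setting $E=0$, we see that the eigenvalue $m$ of $\cM$ has multiplicity $n$. We have proved that \emph{the operator (\ref{1.third}) has a first order cubic root on $n$ copies of the ten-row representation if and only if $n$ is divisible by three.} The smallest root has thirty components.

We note that a root of the special form $A'(\beta\cdot p-m)$, with a constant matrix $A'$, does not exist for any $n$. Indeed, $A'=\cM/m$ would commute with $\beta_\mu$ and satisfy $A'^3=I$, and the cube would contain the term $3m^2\beta\cdot p$.

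Next we admit singular limits. From now on ``covariant'' refers to the proper orthochronous Lorentz group, acting trivially on the index of the copy. The following lemma is proved in Appendix B.

\emph{Let $R_k(E)$ be square matrices of a fixed size and of degree at most one in $E$. Suppose that $R_k(E)^N\to E^NZ-m^NI$ for every real $E$ as $k\to\infty$. Then the algebraic multiplicity of each nonzero eigenvalue of $Z$ is divisible by $N$.}

The matrices $R_k$ need not be bounded. Suppose that the cubes of covariant first order operators on $n$ copies tend to the right-hand side of (\ref{3.eq}). At $p=(E,{\bf 0})$ these operators preserve the $3n$-dimensional space of states with spin 1 and spin projection 1. On it $Z=\beta_0^3$ has the eigenvalue $1$ with multiplicity $n$ (see Appendix A). Hence $n$ is again divisible by three.

Finally, let $n=1$ and allow the limit to be $Z(p)-m^3I$ with \emph{any} homogeneous cubic matrix $Z(p)$, as in (\ref{1.lim}). In the rest frame the spin-1 block of a covariant operator is the $3\times3$ matrix (\ref{A.R}). Its part linear in $E$ has zero determinant, and so has the block of $Z$, which is the limit of the cubes of these parts. A nonzero eigenvalue of multiplicity three is then impossible, and by the lemma the block is nilpotent. On the spin-0 state $Z$ vanishes. By covariance $Z(p)^3=0$ in the forward cone, and hence for all $p$. The inversion (\ref{2.inv}) applies again, so \emph{no covariant ten-component construction of the type (\ref{1.lim}) leads to an equation with nonzero solutions.}

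\section{The $\zeta_\mu$ matrices}

The last result shows that with ten components one cannot remove the terms of the first and second orders from the cube and still describe a particle. In the Dirac theory, however, it is the term of \emph{odd} order that disappears on squaring. We therefore look for all covariant first order $10\times10$ operators $\cR(p)$ such that
\begin{itemize}
\item[(i)] $\cR(p)^3$ contains no terms of odd order in $p$;
\item[(ii)] $\det\cR(p)$ vanishes at $p^2=m^2$, but not identically.
\end{itemize}

By Appendix A the general covariant operator is $\cR=X-\cM$, where
\begin{equation}
X=\sum_\pm\bigl(x_\pm P_\pm\,\beta\cdot p\,P_0+y_\pm P_0\,\beta\cdot p\,P_\pm\bigr),\qquad
\cM=m_+P_++m_0P_0+m_-P_- .
\label{4.gen}
\end{equation}
In the rest frame it equals $-m_0$ on the spin-0 state. On the spin-1 states it reduces to a $3\times3$ matrix $R(E)$ with
\begin{equation}
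\det(\lambda-R)=(\lambda+m_+)(\lambda+m_0)(\lambda+m_-)-E^2\bigl[a_+(\lambda+m_-)+a_-(\lambda+m_+)\bigr],
\label{4.chi}
\end{equation}
where $a_\pm=\frac12x_\pm y_\pm$. Condition (i) means that
\begin{equation}
X^3=0,\qquad \cM^2X+\cM X\cM+X\cM^2=0 .
\label{4.odd}
\end{equation}
The first equation, together with (\ref{4.chi}) at $\cM=0$, gives $a_+=-a_-\equiv a$. Then
\[
\det\cR=m_0\bigl[m_+m_0m_--a\,(m_--m_+)\,p^2\bigr]^3 ,
\]
and (ii) requires $m_0\ne0$, $a\ne0$ and $m_+\ne m_-$. In particular, none of $x_\pm$, $y_\pm$ vanishes, and the second equation in (\ref{4.odd}) becomes
\[
m_\pm^2+m_\pm m_0+m_0^2=0 .
\]
We fix the overall factor of $\cR$ by $m_0=m$. Up to the interchange $\omega\to-\omega$ we obtain $m_\pm=q^{\pm1}m$, that is, $\cM=mQ$. The matrix (\ref{1.A}) is thus forced on us. Since $m_--m_+=-i\sqrt3\,m$, condition (ii) gives
\[
a=\kappa\equiv\frac{i}{\sqrt3}\,.
\]

Only the products $x_\pm y_\pm$ have been fixed. The separate factors can be changed at will by conjugation with a matrix $c_+P_++P_0+c_-P_-$. In view of the identity
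\begin{equation}
q^{\pm1}(1\mp\kappa)=\pm2\kappa
\label{4.kappa}
\end{equation}
we may take $x_\pm=q^{\pm1}$ and $y_\pm=1\mp\kappa$. Then $\cR=Q(\zeta\cdot p-m)$ with the new matrices
\begin{equation}
\zeta_\mu=\beta_\mu\Bigl(I-\frac{i}{\sqrt3}\,\omega\Bigr).
\label{4.zeta}
\end{equation}

It remains to find the cube. The polynomial (\ref{4.chi}) is now $\lambda^3+m^3-mE^2$. By the Cayley-Hamilton theorem $\cR^3=m(E^2-m^2)$ on the nine spin-1 states, while $\cR^3=-m^3$ on the spin-0 state. The covariant polynomial $\omega^2p^2+P_0(\beta\cdot p)^2$ equals $E^2$ on the former and zero on the latter. Covariant polynomials which agree in the rest frame agree everywhere. Consequently,
\begin{equation}
\bigl[A\,(i\zeta_\mu\partial^\mu-mI)\bigr]^3
=-\,\omega^2(\Box+m^2)-(I-\omega^2)\bigl(\beta_\mu\beta_\nu\partial^\mu\partial^\nu+m^2\bigr).
\label{4.cube}
\end{equation}
We have proved that \emph{the operator $A(i\zeta_\mu\partial^\mu-m)$ satisfies (i) and (ii), and that it is the only covariant first order ten-component operator which does so, up to a constant factor, a Lorentz invariant similarity transformation and the interchange $\omega\to-\omega$.}

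On the tensor components the right-hand side of (\ref{4.cube}) is the Klein-Gordon-Fock operator. On the vector components it is the Proca operator, $\psi_\mu\mapsto-(\Box+m^2)\psi_\mu+\partial_\mu\partial^\nu\psi_\nu$. The square of the Pauli-Lubanski vector is $W^2=-s(s+1)p^2$ on states of spin $s$, so the whole expression is the Casimir operator $-\frac12W^2-m^2$ of the Poincar\'e group (cf. \cite{kls} for the Proca equation). It equals $p^2-m^2$ on nine states out of ten. This is the largest possible number, because $(p^2-m^2)^{10}$ is not the cube of a polynomial.

The determinant of (\ref{4.cube}) is $-m^2(p^2-m^2)^9$, so only the physical mass shell occurs. By contrast, the free operator (\ref{1.third}) has the determinant $m^{12}\,[m^6-(p^2)^3]^3$, which also vanishes on two complex mass shells.

\section{Interacting case}

Let $D^\mu$ now be the covariant derivative in an arbitrary smooth gauge field, Abelian or not. We introduce the operator
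\begin{equation}
\cU=I+\frac{\kappa}{m}\,\Pi\omega,\qquad \cU^{-1}=I-\frac{\kappa}{m}\,\Pi\omega .
\label{5.U}
\end{equation}
The formula for the inverse follows from $\omega\beta_\mu\omega=0$. The operator (\ref{1.main}) is $\hL=A\,\cU L$. Since $A\,\cU$ is invertible, \emph{the equation $\hL\psi=0$ has exactly the same solutions as the minimally coupled DKP equation $L\psi=0$.}

Multiplying out, we get
\[
\cU L=\Pi(I-\kappa\omega)-mI+Y,\qquad Y\equiv\frac{\kappa}{m}\,\Pi\omega\Pi .
\]
The matrix $\beta_\mu\omega\beta_\nu$ is antisymmetric in its indices by (\ref{A.3}). Hence the two derivatives in $Y$ form a commutator, and
\begin{equation}
\hL=A\bigl(i\zeta_\mu D^\mu-mI+Y\bigr),\qquad
Y=\frac{e}{2\sqrt3\,m}\,\beta_\mu\omega\beta_\nu F^{\mu\nu}.
\label{5.L}
\end{equation}
Thus $\hL$ is of the first order. It is the operator of Section 4 with minimal coupling and one Pauli term, which acts on the vector components only. In particular, (\ref{1.free}) is the same as (\ref{4.cube}).

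The cube is computed in Appendix C, using nothing but the relations (\ref{A.1}). The result is
\begin{equation}
\hL^3=\Pi^2+\omega\Pi^2\omega-m^2I+\Delta ,
\label{5.gen}
\end{equation}
where
\begin{equation}
\Delta=Y^2-Q^2\,\Pi\,Y-2\kappa\,Y\,\Pi\,\omega+\frac1m\,(Q\Pi+Y)\,Y\,(\Pi-\kappa\Pi\omega+Y).
\label{5.Delta}
\end{equation}
All derivatives act on everything to their right. By (\ref{A.2}) we have $\omega\beta_\mu\beta_\nu\omega=\omega^2(g_{\mu\nu}-\beta_\nu\beta_\mu)$, whence
\[
\omega^2\Pi^2+\omega\Pi^2\omega=-\,\omega^2\bigl(g_{\mu\nu}+[\beta_\mu,\beta_\nu]\bigr)D^\mu D^\nu
=-\,\omega^2\Bigl(D^2+\frac e2\,S_{\mu\nu}F^{\mu\nu}\Bigr).
\]
We arrive at the main identity of the paper:
\begin{equation}
\begin{split}
\hat H\equiv\hL^3={}&-\omega^2\Bigl(D^2+m^2+\frac e2\,S_{\mu\nu}F^{\mu\nu}\Bigr)\\
&-(I-\omega^2)\bigl(\beta_\mu\beta_\nu D^\mu D^\nu+m^2\bigr)+\Delta .
\end{split}
\label{5.main}
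\end{equation}
Every term of $\Delta$ contains the field strength and at most two derivatives. Therefore \emph{the cube of $\hL$ is a second order operator in any external gauge field.}

The derivation of (\ref{5.gen}) is also valid on an oriented curved space-time, with the Levi-Civita connection included in $\Pi$ \cite{lpt}. Up to constant factors, $\Pi$ then acts on the vector components as the exterior derivative ${\rm d}$ and on the tensor ones as the codifferential $\delta$, while $\omega$ acts on the latter as the Hodge star. For a purely gravitational field
\[
Y\propto\delta*{\rm d}=\pm*{\rm d}\,{\rm d}=0 .
\]
Hence $\Delta=0$, and the cube is exactly block diagonal. It equals $\delta{\rm d}-m^2$ on one-forms and ${\rm d}\delta+\delta{\rm d}-m^2$ on two-forms. Here the sign of $\delta$ is such that ${\rm d}\delta+\delta{\rm d}=-\Box$ in flat space.

\section{The general structure of solutions of the cubed equation}

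The third order equation was introduced in \cite{now} for the sake of a back-transformation to the DKP equation, and the question of its causality was left open in \cite{mmb1}. For $\hat H$ both questions can be settled. We work in Minkowski space with a smooth gauge field.

Let $\mathcal F_+$ be the space of smooth functions that vanish at all sufficiently early times. We use the following standard theorem \cite{bar}. A second order operator with smooth matrix coefficients and principal part $\Box\,I$ is a bijection of $\mathcal F_+$, and its inverse enlarges supports only within their causal future. The time-reversed statement holds for the space $\mathcal F_-$ of functions that vanish at late times.

The operator $L$ has the same properties. This is known (see \cite{kn} and, for the charged Proca operator, \cite{fk}), and we recall the short argument. With the divisor $d=m^{-1}(\Pi^2+m\Pi+m^2+D^2)$ one has
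\begin{gather*}
Ld=-(D^2+m^2)+\frac1m\bigl(\Pi^3+\Pi D^2\bigr),\\
dL=-(D^2+m^2)+\frac1m\bigl(\Pi^3+D^2\Pi\bigr).
\end{gather*}
In the last terms the totally symmetric part of the coefficient of $D^\mu D^\nu D^\lambda$ vanishes by (\ref{1.dkp}). Each reordering replaces two derivatives by a field strength, so these terms are at most of the first order. The theorem applies to both products. Hence $L$ is a bijection of $\mathcal F_\pm$, with the causal inverse $d\,(Ld)^{-1}$.

By (\ref{5.U}) both $A\,\cU$ and its inverse are differential operators and do not enlarge supports. It follows that $\hL$, and with it $\hat H=\hL^3$, is a bijection of $\mathcal F_\pm$ with a causal inverse. Thus \emph{$\hat H$ has unique retarded and advanced Green's functions, supported in the light cone}, although $\Delta$ contains second derivatives. The Green's functions of the DKP equation are expressed through them by
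\begin{equation}
L^{-1}_{\rm ret/adv}=\hL^{2}\,\hat H^{-1}_{\rm ret/adv}\,A\,\cU .
\label{6.G}
\end{equation}

We turn to the back-transformation. If $\hat H\varphi=0$, then
\begin{equation}
\psi=\hL^2\varphi
\label{6.back}
\end{equation}
satisfies $\hL\psi=0$ and hence the DKP equation. Conversely, every smooth function is the sum of an element of $\mathcal F_+$ and an element of $\mathcal F_-$. Therefore $\hL$ maps the space of all smooth functions onto itself. For a given DKP solution $\psi$ we can thus solve (\ref{6.back}) for $\varphi$, and then $\hat H\varphi=\hL\psi=0$. So \emph{the transformation (\ref{6.back}) maps the smooth solutions of $\hat H\varphi=0$ onto the smooth solutions of the DKP equation.} When $Y=0$, Eq.\,(\ref{C.R2}) shows that one may simply take $\varphi=m^{-4/3}P_0\psi$. Unlike the solutions in Section 7 of \cite{mmb1}, all these functions are finite.

\section{Higher spins}

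In this section $q={\rm e}^{2\pi i/N}$ with $N\ge2$. The matrices $\beta_\mu$ belong to a nontrivial finite-dimensional irreducible representation of Bhabha's algebra \cite{bhabha}, that is, together with the Lorentz generators they span the complexified algebra $so(5)$. We denote by $s$ the largest eigenvalue of $\beta_0$.

Consider first roots of degree $N$ of the operator $\Pi^N-m^NI$ on $n$ copies of the representation. For $n=N$ a root is given by (\ref{3.bin}) with $a=\Pi\otimes U$ and $b={\rm e}^{i\pi/N}mI\otimes V$, where $U$ and $V$ are now $N\times N$ matrices.

For even $N$ half as many copies suffice. Let $P_{\rm e}$ and $P_{\rm o}$ project onto the Lorentz components $(j,j')$ with even and odd $2j$. The vector operator $\beta_\mu$ interchanges their ranges. With the shift matrix $U$ of size $N/2$ we put
\begin{gather*}
a=\Pi P_{\rm e}\otimes I+\Pi P_{\rm o}\otimes U,\\
b={\rm e}^{i\pi/N}m\,(P_{\rm e}+qP_{\rm o})\otimes{\rm diag}(1,q^2,\ldots,q^{N-2}).
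\end{gather*}
Then $ba=qab$, $a^2=\Pi^2\otimes U$ and $b^N=-m^N$, so that $(a+b)^N=\Pi^N-m^N$.

These numbers of copies cannot be reduced. By highest weight theory the eigenspace $\beta_0=s$ is a single rotation multiplet, of some spin $s'$. The matrix $P_{\rm e}-P_{\rm o}$ maps it onto the eigenspace $\beta_0=-s$. Restrict a covariant operator at rest to the states with spin $s'$ and projection $s'$. There $\beta_0^N$ has the eigenvalue $s^N$ with multiplicity $n$ for odd $N$ and $2n$ for even $N$. The lemma of Section 3 now gives the following criterion.

\emph{The operator $\Pi^N-m^NI$ on $n$ copies has a covariant first order root of degree $N$ if and only if $n$ is divisible by $N/\gcd(N,2)$. In this case the root exists in any gauge field. Otherwise the free operator is not even a limit of $N$th powers of covariant first order operators.}

In particular, the fourth order operator from which \cite{mmb2} starts has no covariant root on one irreducible spin-$\frac32$ multiplet, and has an exact root on two copies of it.

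The construction of Section 4, which needs no extra copies, also has an analog for every spin. Take the representation on symmetric multispinors of rank $2s$ described in Appendix A, and put $N=2s+1$. The matrix $K=\omega+s$ has the eigenvalues $0,1,\ldots,N-1$, and the decomposition (\ref{2.pm}) remains valid. Define
\begin{equation}
\cR_s=i\bigl(\beta^+_\mu+\beta^-_\mu f(K)\bigr)\partial^\mu-m\,q^K,\qquad
f(k)=\frac{4c\,q^{k-1}(q^k-1)}{k(N-k)}\,,
\label{7.R}
\end{equation}
where $f(0)=0$ and $c^{-1}=4\cos^2(\pi/2N)$.

On the states of spin $s$ at rest this operator is a tridiagonal $N\times N$ matrix with the diagonal entries $-mq^k$. Here $\beta_0^\pm=\frac12J_\pm$, and $J_+J_-=k(N-k)$ at $K=k$. Hence the product of the two entries linking $k-1$ and $k$ is $cE^2q^{k-1}(q^k-1)$. Introduce $\rho$ and $\sigma$ by
\[
\rho+\sigma=-m,\qquad \rho\sigma=cE^2 .
\]
The leading principal minors $u_k$ of $\lambda-\cR_s$ then satisfy
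\begin{equation}
u_{k+1}=\bigl(\lambda-(\rho+\sigma)q^k\bigr)u_k+\rho\sigma\,q^{k-1}(1-q^k)\,u_{k-1},\qquad u_0=1,\quad u_{-1}=0 .
\label{7.rec}
\end{equation}
This is the recurrence of the Al-Salam-Carlitz polynomials \cite{asc}. Polynomials of this kind are known to simplify at roots of unity \cite{sz}. The identity we need is
\begin{equation}
u_N=\lambda^N-\rho^N-\sigma^N ,
\label{7.uN}
\end{equation}
and a direct proof is given in Appendix D. By the Cayley-Hamilton theorem $\cR_s^N=\rho^N+\sigma^N$ on the states in question.

The sum $\rho^N+\sigma^N$ is the product of the factors
\[
(\rho+\sigma)^2-4\rho\sigma\cos^2\frac{(2j-1)\pi}{2N},\qquad j=1,\ldots,\lfloor N/2\rfloor ,
\]
with an additional factor $\rho+\sigma$ for odd $N$. We conclude that \emph{on the states of spin $s$}
\begin{equation}
\cR_s^{\,2s+1}=(-m)^{2s+1}\prod_{j=1}^{\lfloor s+1/2\rfloor}\Bigl(1+\frac{\Box}{m_j^2}\Bigr),\qquad
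m_j=m\,\frac{\cos(\pi/2N)}{\cos\bigl((2j-1)\pi/2N\bigr)}\,.
\label{7.main}
\end{equation}
This is a scalar multimass Klein-Gordon-Fock operator with real masses, the lowest of which is $m$. The components $(s,0)$ and $(0,s)$ contain no other spin, so on arbitrary fields with values in them (\ref{7.main}) holds as an identity of differential operators.

Up to a constant factor and a similarity transformation, $s=\frac12$ gives the square root of the Dirac theory and $s=1$ gives (\ref{4.cube}). For $s=\frac32$ we obtain a $20\times20$ operator with the masses $m$ and $(1+\sqrt2)\,m$ in its spin-$\frac32$ sector.

\section{Conclusion}

We have replaced the limiting relation (\ref{1.lim}), whose right-hand side describes no particle, by exact identities. If the third order operator (\ref{1.third}) is to be kept, thirty components are necessary and sufficient. If the ten DKP components are to be kept, the operator (\ref{1.main}) is an exact cubic root of the second order operator (\ref{5.main}). It is unique in the free case in the sense of Section 4, and it is equivalent to the DKP operator in every gauge field. The formula (\ref{6.G}) is a finite version of the relation $\hL^{-1}=\hL^2/\hL^3$ from which the proper-time constructions of \cite{mmb1,mmb3} begin.

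Several questions remain. We have not constructed the corresponding path integral or treated the massless theory. Our results on singular limits assume Lorentz covariance, although the criterion for exact roots in Section 3 does not. Finally, for $s>1$ the identity (\ref{7.main}) concerns only the free highest spin sector, and the operator (\ref{7.R}) is a deformation of the Bhabha operator with a different mass spectrum.

\begin{appendices}
\numberwithin{equation}{section}

\section{The $\omega$-$\beta_\mu$ algebra and covariant operators}

We use the following relations, due to Harish-Chandra \cite{hc} and listed in Appendix A of \cite{mmb1}:
\begin{gather}
\omega^3=\omega,\qquad \omega^2\beta_\mu+\beta_\mu\omega^2=\beta_\mu,\qquad \omega\beta_\mu\omega=0,
\label{A.1}\\
\beta_\mu\beta_\nu\omega+\omega\beta_\nu\beta_\mu=g_{\mu\nu}\,\omega,
\label{A.2}\\
\beta_\mu\omega\beta_\nu+\beta_\nu\omega\beta_\mu=0 .
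\label{A.3}
\end{gather}

On the symmetric tensors of rank $2s$ over the space of Dirac spinors put
\[
\beta_\mu=\frac12\sum_{l=1}^{2s}\gamma_\mu^{(l)},\qquad \omega=\frac12\sum_{l=1}^{2s}\gamma_5^{(l)} .
\]
For $s=1$ this is the ten-row DKP representation, and $\omega$ agrees with (\ref{1.eta}) for the appropriate sign of $\gamma_5$. Write the Dirac space as $\mathbb C^2\otimes\mathbb C^2$, with $\gamma_0=\sigma_1\otimes1$, $\gamma_5=\sigma_3\otimes1$, and rotations acting on the second factor. The states of spin $s$ form the subspace ${\rm Sym}^{2s}\mathbb C^2\otimes{\rm Sym}^{2s}\mathbb C^2$. On its first factor $\beta_0$ and $\omega$ act as the spin-$s$ matrices $J_1$ and $J_3$. For $s=1$ one further state remains. It has spin 0 and is annihilated by $\beta_0$ and $\omega$.

For $s=1$ the eigenspaces of $\omega$ carry the inequivalent Lorentz representations $(1,0)$, $(\frac12,\frac12)$ and $(0,1)$. By Schur's lemma an invariant matrix is a combination of $P_+$, $P_0$ and $P_-$. By the Clebsch-Gordan rule a vector operator can only connect $(\frac12,\frac12)$ with each of the other two, and each of the four resulting blocks is unique up to a factor. This proves (\ref{4.gen}). At $p=(E,{\bf 0})$ the spin-1 block of that operator is
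\begin{equation}
R(E)=\begin{pmatrix}
-m_+ & x_+E/\sqrt2 & 0\\
y_+E/\sqrt2 & -m_0 & y_-E/\sqrt2\\
0 & x_-E/\sqrt2 & -m_-
\end{pmatrix},
\label{A.R}
\end{equation}
from which (\ref{4.chi}) follows.

\section{Proof of the lemma on limits of powers}

Let $r$ be the size of the matrices, $q={\rm e}^{2\pi i/N}$, and $\chi_k(\lambda,E)=\det(\lambda-R_k(E))$. For fixed $E$ the eigenvalues of $R_k(E)$ are bounded, because their $N$th powers are the eigenvalues of a convergent sequence of matrices. The coefficients of $\chi_k$ with respect to $\lambda$ are thus polynomials in $E$ of degree at most $r$ which are bounded at each $E$. By interpolation at $r+1$ points their own coefficients are bounded. Passing to a subsequence, we may assume that $\chi_k$ tends to a polynomial $\chi$.

Take the limit in the identity
\[
\prod_{j=0}^{N-1}\chi_k(q^j\lambda,E)=\pm\det\bigl(\lambda^N-R_k(E)^N\bigr),
\]
where the sign depends only on $N$ and $r$. We obtain
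\begin{equation}
\prod_{j=0}^{N-1}\chi(q^j\lambda,E)=\pm\prod_h\bigl(\lambda^N+m^N-hE^N\bigr)^{\nu(h)},
\label{B.1}
\end{equation}
where $h$ runs over the distinct eigenvalues of $Z$ and $\nu(h)$ are their multiplicities. The factors with different $h$ are coprime.

For $h\ne0$ the polynomial $\lambda^N+m^N-hE^N$ is irreducible by Eisenstein's criterion, since $m^N-hE^N$ has simple zeros. It is also invariant under $\lambda\to q\lambda$. If it divides $\chi$ exactly $l$ times, it therefore divides each of the $N$ factors on the left of (\ref{B.1}) exactly $l$ times. Hence $\nu(h)=Nl$.

\section{Proof of the identity (\ref{5.gen})}

Put $\cR=m^{1/3}\hL=Q\,\cU L$. The operator $\Pi$ interchanges the vector and tensor subspaces. On the vector subspace $\omega=0$ and $Q=I$, and moreover $Y=P_0YP_0$. With the vector components written first,
\[
\cR=\begin{pmatrix}Y-m& C\\ B&-mQ\end{pmatrix},\qquad
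B=Q\,\Pi P_0,\qquad C=P_0\Pi\,(I-\kappa\omega).
\]
On the tensor subspace $I+Q+Q^2=0$ and $Q^3=I$, and (\ref{4.kappa}) reads $(I-\kappa\omega)Q=2\kappa\omega$. Therefore
\begin{equation}
CB=2\kappa\,\Pi\omega\Pi=2mY,\qquad CQ^2B=P_0\Pi^2-mY .
\label{C.CB}
\end{equation}
Since $(Y-m)^2+CB=m^2+Y^2$, the square is
\begin{equation}
\cR^2=\begin{pmatrix}m^2+Y^2& mCQ^2+YC\\ mQ^2B+BY& BC+m^2Q^2\end{pmatrix}.
\label{C.R2}
\end{equation}
We multiply this by $\cR$ from the left and use (\ref{C.CB}). The four blocks are
\begin{align*}
(\cR^3)_{11}&=(Y-m)(m^2+Y^2)+m(P_0\Pi^2-mY)+2mY^2\\
&=m(P_0\Pi^2-m^2)+mY^2+Y^3,\\[0.5ex]
(\cR^3)_{12}&=(Y-m)(mCQ^2+YC)+2mYC+m^2CQ^2=Y^2C-mYCQ,\\[0.5ex]
(\cR^3)_{21}&=B(m^2+Y^2)-mQ(mQ^2B+BY)=BY^2-mQBY,\\[0.5ex]
(\cR^3)_{22}&=m(BCQ^2-QBC)-m^3+BYC .
\end{align*}

It remains to simplify the last block. For $\epsilon,\epsilon'=\pm1$,
\[
P_\epsilon(BCQ^2-QBC)P_{\epsilon'}
=(q^{2\epsilon'}-q^{\epsilon})\,q^{\epsilon}(1-\kappa\epsilon')\,P_\epsilon\Pi^2P_{\epsilon'} .
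\]
For $\epsilon'=-\epsilon$ the first factor vanishes. For $\epsilon'=\epsilon$ the numerical coefficient is $(-i\sqrt3\,\epsilon)(2\kappa\epsilon)=2$. Hence
\[
BCQ^2-QBC=2\bigl(P_+\Pi^2P_++P_-\Pi^2P_-\bigr)=\omega^2\Pi^2+\omega\Pi^2\omega .
\]
Adding the four blocks, we find
\[
\cR^3=m\bigl(\Pi^2+\omega\Pi^2\omega-m^2\bigr)+m\bigl(Y^2-QBY-YCQ\bigr)+(B+Y)\,Y\,(C+Y).
\]
Finally, $BY=Q\Pi Y$, $YC=Y\Pi(I-\kappa\omega)$ and $YCQ=2\kappa Y\Pi\omega$. Division by $m$ gives (\ref{5.gen}) and (\ref{5.Delta}).

\section{Proof of the identity (\ref{7.uN})}

For $0\le k\le N-1$ put $(q)_k=\prod_{j=1}^k(1-q^j)$. These numbers are nonzero, and $(q)_{N-1}=N$. Define
\[
\phi_k=\frac{u_k}{(q)_k},\qquad \Phi(t)=\sum_{k=0}^{N-1}\phi_kt^k,\qquad \phi_{-1}=\phi_N=0 .
\]
The polynomial $(1-\rho t)(1-\sigma t)\Phi(qt)-(1-\lambda t)\Phi(t)$ has no constant term. For $0\le k\le N-1$ its coefficient of $t^{k+1}$ is
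\[
-(1-q^{k+1})\phi_{k+1}+\bigl(\lambda-(\rho+\sigma)q^k\bigr)\phi_k+\rho\sigma q^{k-1}\phi_{k-1} .
\]
By (\ref{7.rec}) the last two terms add up to $u_{k+1}/(q)_k$. The coefficient therefore vanishes for $k<N-1$ and equals $u_N/N$ for $k=N-1$. Thus, as a power series in $t$,
\[
\frac{(1-\rho t)(1-\sigma t)}{1-\lambda t}\;\frac{\Phi(qt)}{\Phi(t)}=1+\frac{u_N}{N}\,t^N+O(t^{N+1}).
\]
Replace $t$ by $q^jt$ and multiply over $j=0,\ldots,N-1$. The factors $\Phi$ cancel, and we are left with
\[
\frac{(1-\rho^Nt^N)(1-\sigma^Nt^N)}{1-\lambda^Nt^N}=1+u_Nt^N+O(t^{N+1}).
\]
Comparison of the coefficients of $t^N$ gives (\ref{7.uN}).

\end{appendices}

\end{document}
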